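# Subradiant patterns that last as long as the quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum gas in two crossed cavities can be locked in an excited pattern that scatters no light into the more strongly coupled mode. The lifetime of this subradiant state has been explained by a numerical, linearized mean-field analysis, in which the pattern ends once atom loss has brought the atom number down to a critical value. We prove a survival bound for the full many-atom quantum dynamics, including random atom loss, in the limit of fast, lossless cavities and no collisions. Without atom loss, the lifetime is exponential in the atom number. With loss at rate Γ and fixed detunings, the pattern survives down to the critical atom number. If the detunings are chirped in proportion to the mean atom number, this threshold is never reached. The lifetime is then $\Gamma^{-1}[\ln N_0-O(1)]$, which is optimal because the cloud itself lasts no longer. We also prove that a stable subradiant stripe exists in the experimental geometry at a pump depth of four recoil energies.

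## Introduction.

Long-range forces can hold a many-body system far from its ground state for times much longer than any microscopic period [1]. Quantum gases in optical cavities offer direct access to this behavior, because scattered photons both mediate the force and reveal the atomic order [2]. Baumgärtner *et al.* [3] used two crossed cavities and a blue-detuned pump to prepare a self-stabilized subradiant state. The field of one cavity pins the atoms in stripes whose emission into the other cavity cancels. The stripes persist after the dark cavity has become the favored one, and later reorder abruptly.

The theory of Ref. [3] linearizes a mean-field equation about the stripes and finds a critical atom number $N_c$ numerically. It assigns the lifetime

$$t^*=\Gamma^{-1}\ln(N_0/N_c),\tag{1}$$

where $N_0$ is the initial atom number. Two questions remain. Linear stability does not exclude an earlier decay through nonlinear mode coupling, tunneling, or the noise of individual loss events. Moreover, for a given initial pattern $N_c$ is a fixed fraction of $N_0$, so the pattern disappears while the cloud is still macroscopic.

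Existing results do not settle these questions. General mean-field error bounds grow exponentially in time [4], and adiabatic theorems for the Gross–Pitaevskii equation concern the lossless mean-field dynamics [5]. Long lifetimes have been derived for closed, local lattice models [6], for classical mean-field particles [7], and for a class of solvable driven-dissipative models [8]. An atom-only master equation for cavity gases beyond mean field is given in Ref. [9]. To our knowledge, none of these works bounds the survival of a self-organized pattern while its atoms are being lost.

In this work, we prove such a bound. It turns Eq. (1) into a lower bound on the many-body lifetime. It also shows that a programmed sweep of the detunings extends the lifetime to that of the cloud, without feedback. A separate analytic argument verifies the stability hypothesis close to the pump depth of the experiment.

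## Results

***System description.*** We set $\hbar=1$, and measure frequencies in units of the recoil frequency $\omega_r$ and wave vectors in units of the optical wave number. The mode functions are $\theta_\mu=\cos(\mathbf k_\mu\cdot\mathbf r)$, $\mu=p,1,2$, with the 60° geometry $\mathbf k_2-\mathbf k_1=\mathbf k_p$ of Ref. [3]. The atoms move in a periodic box made of any number of unit cells. They experience the potential $F_\beta^2$, where

$$F_\beta=\sqrt{V_p}\,\theta_p+\beta_1\theta_1+\beta_2\theta_2 .$$

Here $V_p$ is the pump depth and $\beta_\nu=\sqrt{U_\nu}\,\alpha_\nu$, with $\alpha_\nu$ the cavity amplitude and $U_\nu>0$ the dispersive shift per atom.

Let $f$ be the vector of the products $\theta_\mu\theta_\nu$, and let $\hat\Theta=N^{-1}\sum_jf(\mathbf r_j)$ collect the order parameters. For cavity detunings $\Delta_\nu$, the optical energy per atom is

$$\mathcal E(\beta,\hat\Theta)=\frac1N\sum_jF_\beta(\mathbf r_j)^2-\sum_{\nu=1,2}\delta_\nu\beta_\nu^2,\qquad \delta_\nu=\frac{\Delta_\nu}{NU_\nu}.$$

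It is quadratic in β, with the $2\times2$ matrix $M(\Theta)=(\Theta_{\mu\nu})_{\mu,\nu=1,2}-\mathrm{diag}(\delta_1,\delta_2)$. Fast cavities follow its stationary point $\beta(\Theta)$. This gives

$$H_N=T+N\Phi(\hat\Theta),\qquad T=\sum_j\mathbf p_j^2,\qquad \Phi(\Theta)=\mathcal E(\beta(\Theta),\Theta).\tag{2}$$

Equation (2) is the atom-only Hamiltonian of Ref. [3] for vanishing linewidths, *before* the mean-field approximation. Its mean-field limit is the generalized Gross–Pitaevskii equation (GGPE) used there for the lifetime.

For $\delta_{1,2}\le0$ one has $0\le\Phi\le V_p$. For positive detuning, some configurations far from the pattern shift a cavity into resonance, and the elimination fails there. In such regions we allow Φ to be any bounded function.

Atom loss is described by the Lindblad equation for the $N$-atom blocks of the density operator,

$$\partial_t\rho_N=-i[H_N,\rho_N]-\Gamma N\rho_N+\Gamma(N+1)\,\mathrm{Tr}_{N+1}\,\rho_{N+1}.\tag{3}$$

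The atom number is random, with mean $\bar N(t)=N_0e^{-\Gamma t}$.

***Energy landscape.*** Let $\varepsilon(\beta)$ be the ground-state energy of $\mathbf p^2+F_\beta^2$. As for a single cavity [10], the nodeless stationary states $\psi_0$ of the GGPE correspond to the critical points $\beta_0$ of

$$W(\beta)=\varepsilon(\beta)-\delta_1\beta_1^2-\delta_2\beta_2^2 .$$

We write $\langle\cdot\rangle_0$ for averages in $\psi_0$, and define $\Theta_0=\langle f\rangle_0$, $F_0=F_{\beta_0}$ and $h=\mathbf p^2+F_0^2-\varepsilon(\beta_0)\ge0$. Second-order perturbation theory gives

$$\tfrac12\partial^2W=M(\Theta_0)-4\chi,\qquad \chi_{\mu\nu}=\langle o_\mu|h^{-1}|o_\nu\rangle,\qquad o_\nu=(\theta_\nu F_0-\langle\theta_\nu F_0\rangle_0)\psi_0 .\tag{4}$$

We call a pattern *stable* if this matrix is positive definite. For $M(\Theta_0)>0$, and apart from marginal cases, this is the linear stability test of Ref. [3] at zero linewidth (see Supplemental Materials). A *stable branch* is a smooth family $\beta_0(\delta)$ of stable patterns on an open set of $\delta=(\delta_1,\delta_2)$.

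A translation reverses the signs of $\theta_p$ and $\theta_2$ and preserves $\theta_1$. Thus $W$ is even in $\beta_1$. A pattern $\beta_0=(0,b)$ with $b\neq0$ is exactly dark for cavity 1, and its Hessian is diagonal. Such a subradiant pattern is stable against emission into cavity 1 when

$$\delta_1<\langle\theta_1^2\rangle_0-4\chi_{11}.\tag{5}$$

***Existence of stable subradiant states.*** The stability test can be decided without simulation when the cavity field matches the pump in amplitude, $b=-\sqrt{V_p}$. The potential then acquires additional reflection symmetries. These decouple cavity 1 from the lowest atomic excitations.

**Theorem 1.** *Let $V_p=4$. There is a number $\delta_2^*$ with $0.06<\delta_2^*<0.08$ such that $\beta_0=(0,-2)$ is a stable subradiant pattern for $\delta_2=\delta_2^*$ and every $\delta_1\le1/3$. For $\delta_1>\delta_2^*$ it is an excited state: its mirror image, which radiates into cavity 1, has an energy per atom lower by at least $4(\delta_1-\delta_2^*)$.*

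By the implicit function theorem, these patterns lie on a stable subradiant branch. For the couplings and atom number of Ref. [3], $\Delta_2/2\pi$ lies between 0.7 and 1.0 MHz, and $\Delta_1/2\pi$ can be raised to at least 4.8 MHz. The quenches in that work, performed at $V_p=4.2$, reached 0.6 MHz.

***Survival of subradiant states.*** We now return to the many-body dynamics, Eq. (3). A schedule of detunings defines the path

$$\bar\delta_\nu(t)=\frac{\Delta_\nu(t)}{U_\nu\bar N(t)} .$$

The initial state has $N_0$ atoms and the excitation energy per atom $e_0=N_0^{-1}\langle\sum_jh_j\rangle$, evaluated at $\bar\delta(0)$. For a condensate in $\psi_0$, $e_0=0$. Let $P(\tau)$ be the probability that, at time τ, the cloud is empty or $|\hat\Theta-\Theta_0(\bar\delta(\tau))|>r$. Outside this event the pattern is intact, and the amplitude of the dark cavity is $O(r)$.

**Theorem 2.** *Fix $V_p$, a compact set $\mathcal K$ in the domain of a stable branch, a length $L$, and a tolerance $r>0$. There are constants $c,C>0$ such that every twice continuously differentiable path in $\mathcal K$ with $\int_0^\tau|\bar\delta'|\,dt\le L$ obeys*

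$$P(\tau)\le C\left[e_0+\bar N(\tau)^{-1/2}+|\bar\delta'(0)|^2+\int_0^\tau\!\left(|\bar\delta''|+|\bar\delta'|^2+e^{-c\bar N(t)}\right)dt\right].\tag{6}$$

*The constants are independent of $N_0$, Γ, τ and the size of the box.*

The proof rests on two facts. First, the landscape is an operator lower bound on the many-body Hamiltonian. For negative detunings it reads $H_N\ge NW(\beta(\hat\Theta))-C$, and a local version holds in general. The barrier is therefore extensive for arbitrarily correlated states.

Second, removing a randomly chosen atom leaves both $\hat\Theta$ and the kinetic energy per atom unchanged on average. To leading order, loss acts only through the drift of δ. The remaining noise is small enough to be summed over all loss events.

***Lifetime of subradiant states.*** Take $e_0=0$. Equation (6) has three consequences.

(i) *No atom loss.* For constant detunings, $P(\tau)\le C(N_0^{-1/2}+\tau e^{-cN_0})$. The lifetime is at least exponential in the atom number.

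(ii) *Fixed detunings.* The path is the ray $\bar\delta(t)=\bar\delta(0)e^{\Gamma t}$. Let $N_c$ be the atom number at which it leaves the stable branch. For every fixed $s<N_0/N_c$ and $\Gamma\le1$,

$$P(\Gamma^{-1}\ln s)\le C_s\left(N_0^{-1/2}+\Gamma+\Gamma^{-1}e^{-c_sN_0}\right).\tag{7}$$

For large clouds and slow loss, the pattern therefore survives any fixed fraction of the time in Eq. (1). In the quench geometry of Ref. [3], $\Delta_1=0$ and $\Delta_2<0$, the ray lies on the $\delta_2$ axis. If the branch ends at $\delta_2=-\delta_c(V_p)$, then $N_c=|\Delta_2|/(U_2\delta_c)$. One constant then fixes $t^*$ for all quench strengths.

(iii) *Chirped detunings.* Choose

$$\Delta_\nu(t)=\Delta_\nu(0)\,e^{-\Gamma t}.\tag{8}$$

Then $\bar\delta$ is constant. At the mean-field level this is a simple scaling symmetry. Equation (6) shows that the protection withstands quantum fluctuations and the randomness of the loss:

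$$P(\tau)\le C\left[\bar N(\tau)^{-1/2}+\Gamma^{-1}e^{-c\bar N(\tau)}\right].\tag{9}$$

For any $p>0$ and $\Gamma\le 1$, the failure probability stays below $p$ until $\bar N$ has dropped to $C_p[1+\ln(1/\Gamma)]$. This number does not depend on $N_0$. Conversely, at $\Gamma\tau=\ln N_0+u$ the cloud is empty with probability at least $1-e^{-u}$, whatever the protocol. The first time $t_{\rm life}$ at which $P$ reaches $1/2$ thus satisfies

$$\ln N_0-\ln\!\big[1+\ln(1/\Gamma)\big]-C\;\le\;\Gamma t_{\rm life}\;\le\;\ln N_0+\ln2 .\tag{10}$$

For a given initial pattern, Eq. (1) gives $\Gamma t^*$ independent of $N_0$. The chirp replaces it by the largest possible growth, $\ln N_0$. For the patterns of Theorem 1, no unverified stability assumption enters this conclusion.

## Discussion

We have shown that stable subradiant patterns are metastable states of the many-atom quantum system, and that they remain so while atoms are lost. The threshold found in Ref. [3] arises because loss changes the ratio $\Delta_\nu/(NU_\nu)$. Holding that ratio fixed on average removes the threshold. The test of this prediction is direct: compare the switching times with and without the ramp of Eq. (8).

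The results have definite limits. We prove survival down to $N_c$, but beyond $N_c$ we establish only linear instability, not many-body decay. The constants in Eq. (6) are not evaluated. A sudden quench enters through $e_0$, and the bound on $P$ is then small only for a weak quench. For $\Delta_1=0$ and $\Delta_2<0$, the evidence for stability remains the numerical analysis of Ref. [3].

The model also omits the trap, collisions and cavity damping. It requires $NU_\nu$ to be large compared with the linewidths and the recoil frequency. With the broader cavity of Ref. [3], $NU_2$ equals the linewidth at $N\approx2\times10^4$, so the chirp alone leaves the regime of the model before that point. Ramping the atomic detuning so that $U_\nu\propto1/\bar N$, at fixed $V_p$ and $\Delta_\nu$, gives the same constant $\bar\delta$ and avoids this restriction. The price is more spontaneous scattering. Extending Eq. (6) to damped cavities remains open.

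---

# Supplemental Materials

## Linear stability

Write a perturbation of $\psi_0$ as $\xi+i\zeta$, with real $\xi,\zeta\perp\psi_0$, and put $M=M(\Theta_0)>0$. The field condition $\langle\theta_\nu F_\beta\rangle=\delta_\nu\beta_\nu$ changes β by $-2M^{-1}\langle o|\xi\rangle$. The linearized GGPE is

$$\partial_t\xi=h\zeta,\qquad \partial_t\zeta=-\Lambda\xi,\qquad \Lambda=h-4\sum_{\mu,\nu}|o_\mu\rangle(M^{-1})_{\mu\nu}\langle o_\nu| .$$

Since $h>0$ on this subspace, the squared frequencies are the eigenvalues of $h^{1/2}\Lambda h^{1/2}$. A growing mode exists exactly when Λ has a negative direction. The operators Λ and $M-4\chi$ are the two Schur complements of one block matrix with diagonal blocks $h$ and $M$. They therefore have the same number of negative directions.

## The many-body energy barrier

Below, δ ranges over a compact neighborhood $\mathcal K'$ of $\mathcal K$ within the stable branch. The constants $c,C$ may change from line to line and are uniform on $\mathcal K'$. We write $K=\sum_jh_j$, and $\hat a=N^{-1}\sum_ja(\mathbf r_j)$ for a function $a$. Operator inequalities are proved on the full tensor product, so they hold for bosons. It suffices to treat small $r$ and large $N$.

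### A local-energy bound

We apply the local-energy method [11] with a trial function that depends on a collective coordinate.

**Lemma 1.** *Let $a(\mathbf r)$ be smooth, periodic and vector valued. Let $V_z(\mathbf r)$ be periodic in $\mathbf r$ and smooth in $(z,\mathbf r)$, and let $E(z)$ be the ground-state energy of $\mathbf p^2+V_z$. Then*

$$T+\sum_jV_{\hat a}(\mathbf r_j)\ge NE(\hat a)-C.\tag{S1}$$

*Moreover,*

$$N|\hat a-\langle a\rangle_0|^2\le C(K+1).\tag{S2}$$

*Proof.* The positive ground state $\psi_z$ is periodic and smooth in $(z,\mathbf r)$. Set $\mathbf A_j=-\nabla\ln\psi_z(\mathbf r_j)|_{z=\hat a}$. Then

$$0\le\sum_j(\nabla_j+\mathbf A_j)^\dagger(\nabla_j+\mathbf A_j)=T+\sum_j\left(|\mathbf A_j|^2-\nabla_j\cdot\mathbf A_j\right).$$

At fixed $z$, the summand is $\nabla^2\psi_z/\psi_z=V_z(\mathbf r_j)-E(z)$. The dependence of $\hat a$ on $\mathbf r_j$ adds $O(1/N)$ to each summand. This proves (S1).

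For (S2), take $V_z=F_0^2-s(z-\langle a\rangle_0)\cdot(a-\langle a\rangle_0)$ with small $s>0$. The first-order energy shift vanishes, so $E(z)\ge\varepsilon(\beta_0)-Cs^2|z-\langle a\rangle_0|^2$. Equation (S1) gives $K+C\ge(s-Cs^2)N|\hat a-\langle a\rangle_0|^2$. ∎

### The excess energy

**Lemma 2.** *There are a constant $C_0$ and a function $\Psi_\delta(\Theta)\le0$, smooth in $(\delta,\Theta)$ and with $\Psi=\nabla\Psi=0$ at $\Theta_0(\delta)$, such that*

$$Y=(K+C_0)/N+\Psi_\delta(\hat\Theta)$$

*satisfies*

$$H_N=NY+\mathrm{const}+NB(\hat\Theta),\qquad Y\ge c\,(K+1)/N.\tag{S3}$$

*Here $B$ is bounded and vanishes for $|\Theta-\Theta_0|\le r$.*

*Proof.* Equation (4) implies $M(\Theta_0)>0$. Choose $r$ so small that, for $|\Theta-\Theta_0|\le2r$, the matrix $M(\Theta)$ is uniformly positive and $\beta(\Theta)$ lies in a ball on which

$$W(\beta)\ge W(\beta_0)+c|\beta-\beta_0|^2 .$$

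Let $0\le\eta(\Theta)\le1$ be a smooth cutoff, equal to one within distance $r$ of $\Theta_0$ and to zero beyond $2r$. With $d=\beta(\Theta)-\beta_0$, define

$$\Psi=-\eta^2\,d\cdot M(\Theta)\,d,\qquad \tilde\beta=\beta_0+\eta\, d .$$

Since $\mathcal E$ is quadratic in β,

$$\mathcal E(\tilde\beta,\Theta)=\mathcal E(\beta_0,\Theta)-(2\eta-\eta^2)\,d\cdot Md\;\le\;\mathcal E(\beta_0,\Theta)+\Psi .$$

Where $\eta=1$, both sides equal Φ. Also, $T+N\mathcal E(\beta_0,\hat\Theta)=K+NW(\beta_0)$. This proves the first relation in (S3).

Now apply (S1) with $a=f$ and $V_\Theta=F^2_{\tilde\beta(\Theta)}$:

$$K+N\Psi\;\ge\; N\big[W(\tilde\beta)-W(\beta_0)\big]-C\;\ge\; cN|\Psi|-C.$$

Hence $K=(K+N\Psi)+N|\Psi|\le(1+c^{-1})(K+N\Psi)+C$. A large enough $C_0$ gives the second relation. ∎

### Suppression of tunneling

The next step is a weighted estimate of Agmon–Combes–Thomas type [12].

**Lemma 3.** *There is $y_*>0$ such that the spectral projector $\Pi=\mathbb 1(Y\le y_*)$ obeys*

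$$\big\|\mathbb 1(|\hat\Theta-\Theta_0|\ge r)\,\Pi\big\|\le3e^{-cN}.\tag{S4}$$

*Proof.* By (S2) and (S3), $Y\ge c|\hat\Theta-\Theta_0|^2$. Set $3y_*=cr^2/4$ and $Q=3y_*\mathbb 1(|\hat\Theta-\Theta_0|\le r/2)$. Then $Y+Q\ge3y_*$.

Let φ vanish for $|\hat\Theta-\Theta_0|\le r/2$, rise with slope $s$ up to distance $r$, and be constant beyond. The real part of the quadratic form $e^{N\varphi}(Y+Q)e^{-N\varphi}$ is

$$Y+Q-N\sum_j|\nabla_j\varphi|^2\ge3y_*-Cs^2\ge2y_*$$

for small $s$. Thus $\|e^{N\varphi}(Y+Q)^{-1}e^{-N\varphi}\|\le1/(2y_*)$.

Use $\Pi=(Y+Q)^{-1}(\Pi Y\Pi+Q\Pi)$ and $e^{N\varphi}Q=Q$ to obtain

$$\|e^{N\varphi}\Pi\|\le\tfrac12\|e^{N\varphi}\Pi\|+\tfrac32 .$$

So $\|e^{N\varphi}\Pi\|\le3$, which gives (S4). ∎

## Survival under atom loss: proof of Theorem 2

We construct an observable $0\le A\le\Pi$ whose expectation starts near one and can decrease only slowly. The role of $Y$ is similar to that of a modulated energy in mean-field limits [13].

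### The observable and its functional calculus

Fix a smooth function $w_1\ge0$ on $[0,\infty)$ that is nonincreasing, vanishes beyond 1, and has $\int w_1^2=1$. For $0<y\le y_*$, set

$$w(s)=y^{-1/2}w_1(s/y),\qquad g(s)=\int_s^\infty w^2,\qquad A=g(Y).$$

The function $g$ is convex on $[0,\infty)$, with $g(0)=1$ and $g'=-w^2$. We extend $g$ and $w$ smoothly, with compact support, to negative arguments. Later, $y$ will vary in a fixed compact interval of positive numbers.

We use the Helffer–Sjöstrand formula [14]. For smooth, compactly supported $g$ there is a compactly supported complex measure μ off the real axis such that

$$g(Y)=\int(z-Y)^{-1}d\mu(z)$$

for every self-adjoint $Y$, and $\int|\mathrm{Im}\,z|^{-n}d|\mu|<\infty$ for all $n$. Define

$$R=(1+Y)^{-1},\qquad Dg[X]=\int(z-Y)^{-1}X(z-Y)^{-1}d\mu .$$

Derivatives and commutators of $g(Y)$ are given by $Dg$, and $\|Dg[X]\|\le C\|RXR\|$. For symmetric $X$ with $\|XR\|\le1/2$, the resolvent identity gives

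$$g(Y+X)=g(Y)+Dg[X]+O(\|XR\|^2),\tag{S5}$$

$$\|(1+Y)[w(Y+X)-w(Y)]\|\le C\|XR\|.\tag{S6}$$

We also need

$$Dg[X]=-w(Y)Xw(Y)+O(\|R[Y,X]R\|).\tag{S7}$$

To see this, note that $Dg[X]-g'(Y)X=\int(z-Y)^{-2}[X,Y](z-Y)^{-1}d\mu$ and $g'(Y)X=-wXw-w[w,X]$. The last commutator equals $Dw[[Y,X]]$.

Finally, write $Y=(T+C_0)/N+\mathcal V_\delta(\hat\Theta)$, where $\mathcal V$ is smooth and bounded. In particular, $\|(1+T/N)R\|\le C$.

### The co-moving frame

The actual parameter is $\delta=\bar\delta\,\bar N/N$, and $Y$ is always evaluated at this value. Between loss events,

$$\partial_t\delta=\nu-\Gamma\delta,\qquad \nu=(\bar N/N)\,\bar\delta'.\tag{S8}$$

A loss event changes δ by $\delta/(N-1)$.

We stop the evolution when $|N/\bar N-1|$ first exceeds a small constant. This constant is chosen so that δ stays in $\mathcal K'$, including the last jump, and $|\Theta_0(\delta)-\Theta_0(\bar\delta)|\le r$. Stopping is legitimate because the atom number is a classical process, independent of the atomic state. The ratio $N/\bar N$ is a martingale with variance at most $1/\bar N$. By Doob's inequality, the probability of stopping by time τ is at most $C/\bar N(\tau)$.

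Let $S_{\delta,\nu}$ be the periodic, zero-mean solution of the continuity equation

$$\nu\cdot\partial_\delta\psi_0^2+\nabla\cdot(\psi_0^2\,\mathbf v_{\delta,\nu})=0,\qquad \mathbf v_{\delta,\nu}=2\nabla S_{\delta,\nu}.\tag{S9}$$

It exists because $\psi_0$ is positive and normalized. It is linear in ν and smooth in δ.

We remove the phase $\sum_jS(\mathbf r_j)$ from the many-body state, with $S=S_{\bar\delta,\bar\delta'}$. This is the phase of the fast-forward method [15], used here only as a change of frame. It leaves $\hat\Theta$ and the loss term unchanged, and replaces the Hamiltonian by

$$H'=H_N+G[\mathbf v_{\bar\delta,\bar\delta'}]+\sum_j\sigma(\mathbf r_j),$$

$$G[\mathbf v]=\tfrac12\sum_j(\mathbf p\cdot\mathbf v+\mathbf v\cdot\mathbf p)_j,\qquad\sigma=|\nabla S|^2+\partial_tS .$$

The function σ and its spatial derivatives are $O(|\bar\delta''|+|\bar\delta'|^2)$. The rate of change of $\langle A\rangle$ is the expectation of

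$$\mathcal GA=\partial_tA+i[H',A]+\Gamma\sum_j\left(A^{(j)}-A\right),$$

where $A^{(j)}$ is the $(N-1)$-atom observable acting on all atoms except $j$.

### One loss event

**Lemma 4.** *The loss term obeys*

$$\sum_j\big[g(Y^{(j)})-g(Y)\big]\ge Dg[\delta\cdot\partial_\delta Y]-CN^{-1/2}.\tag{S10}$$

*Proof.* Put $n=N-1$ and $Y_j=Y^{(j)}+\mathbf p_j^2/n$. The nonnegative operators $Y^{(j)}$ and $\mathbf p_j^2$ commute. Scalar convexity of $g$ therefore gives

$$g(Y^{(j)})\ge g(Y_j)+w(Y_j)\,\mathbf p_j^2\,w(Y_j)/n .\tag{S11}$$

This step controls the removal of an atom of arbitrarily high energy.

The difference $X_j=Y_j-Y$ is

$$X_j=\frac{T+C_0}{Nn}+\mathcal V_{\delta+\delta/n}(\hat\Theta^{(j)})-\mathcal V_\delta(\hat\Theta),$$

so $\|X_jR\|\le C/N$. Because $\sum_j(\hat\Theta^{(j)}-\hat\Theta)=0$, Taylor expansion yields

$$\sum_jX_j=T/n+\delta\cdot\partial_\delta Y+O(1/N).$$

The first two derivatives of $\mathcal V(\hat\Theta)$ with respect to $\mathbf r_j$ are $O(1/N)$. Hence $\|[T,\mathcal V]R\|\le C$. Equations (S5) and (S7) now give, with $w=w(Y)$,

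$$\sum_j\big[g(Y_j)-g(Y)\big]=-wTw/n+Dg[\delta\cdot\partial_\delta Y]+O(1/N).\tag{S12}$$

Next write $w(Y_j)=w+E_j$. Equation (S6) and $\mathbf p_j^2\le T$ imply $\|\mathbf p_jE_j\|\le CN^{-1/2}$. For a unit vector ψ,

$$\sum_j\|\mathbf p_jw\psi\|\le\sqrt N\,\|T^{1/2}w\psi\|\le CN .$$

Dropping the positive terms $E_j\mathbf p_j^2E_j$ and bounding the cross terms gives

$$\sum_jw(Y_j)\,\mathbf p_j^2\,w(Y_j)/n\ge wTw/n-CN^{-1/2}.\tag{S13}$$

Sum (S11) over $j$ and insert (S12) and (S13). The kinetic terms cancel. ∎

### Motion along the branch

**Lemma 5.** *Let $\mathbf v=\mathbf v_{\delta,\nu}$ and $X_0=\nu\cdot\partial_\delta Y+i[G[\mathbf v],Y]$. Then*

$$X_0\le C|\nu|\,Y,\qquad \|R[Y,X_0]R\|\le C|\nu|N^{-1/2}.\tag{S14}$$

*Proof.* For a one-atom wave function $\psi_0\phi$, the expectation of $h$ is $\int\psi_0^2|\nabla\phi|^2$. Evolve this function with $\frac12(\mathbf p\cdot\mathbf v+\mathbf v\cdot\mathbf p)$ while δ moves with velocity ν. By (S9), $\psi_0$ obeys the same transport equation, so $\partial_t\phi=-\mathbf v\cdot\nabla\phi$. The expectation changes at the rate

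$$-2\int\psi_0^2\,\mathrm{Re}\,\nabla\phi^*\cdot(\nabla\mathbf v)\nabla\phi .$$

Thus $K/N$ contributes at most $C|\nu|K/N$ to $X_0$.

Equation (S9) also gives $\nu\cdot\partial_\delta\Theta_0=\langle a\rangle_0$, where $a=\mathbf v\cdot\nabla f$. Regard Ψ as a function of δ and $z=\hat\Theta-\Theta_0$. Its contribution to $X_0$ is

$$\nu\cdot\partial_\delta\Psi|_z+\nabla_z\Psi\cdot(\hat a-\langle a\rangle_0).$$

Here $\partial_\delta\Psi|_z=O(|z|^2)$ and $\nabla_z\Psi=O(|z|)$. Apply (S2) to $f$ and to $a/|\nu|$. The contribution is at most $C|\nu|(K+1)/N$, and (S3) gives the first bound.

For the second bound, write $X_0=N^{-1}\sum_jJ_j+Z$. The one-atom operator $J$ is of second order, with smooth coefficients $O(|\nu|)$. The multiplication operator $Z$ has first and second derivatives in $\mathbf r_j$ of size $O(|\nu|/N)$. Every commutator that contains $Z$ or $\mathcal V$ is therefore $O(|\nu|/N)$ between two factors $R$.

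The remaining term is $N^{-2}\sum_j[\mathbf p_j^2,J_j]$. It is of third order, so its quadratic form is bounded in modulus by

$$C|\nu|N^{-2}\sum_j(1+\mathbf p_j^2)^{3/2}\le C|\nu|N^{-1/2}(1+T/N)^{3/2}.$$

The two factors $R$ absorb the last power. ∎

### Summing the errors

By (S3) and (S4), $\|[H_N,A]\|\le CNe^{-cN}$. The term $-\Gamma\delta$ in (S8) cancels the leading term of (S10). At fixed $y$, this leaves

$$\mathcal GA\ge Dg[X_0]+Dg[X_1]-C\Gamma N^{-1/2}-CNe^{-cN},$$

$$X_1=i\Big[G[\mathbf v_{\bar\delta,\bar\delta'}-\mathbf v_{\delta,\nu}]+\sum_j\sigma(\mathbf r_j),\;Y\Big].$$

The operator $X_1$ is a bounded function plus an average of one-atom operators of order at most two. Its coefficients give

$$\|RX_1R\|\le C\left(|\bar\delta'|\,|\bar N/N-1|+|\bar\delta''|+|\bar\delta'|^2\right).$$

By Lemma 5, $X_0\le C_1|\bar\delta'|Y$ for a constant $C_1$ independent of $y$. Now let the threshold move:

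$$y(t)=y_*\exp\Big(-C_1\int_t^\tau|\bar\delta'|\,dt'\Big)\in[y_*e^{-C_1L},\,y_*].$$

This adds $C_1|\bar\delta'|\,wYw$ to $\mathcal GA$. By (S7) and (S14), its sum with $Dg[X_0]$ is at least $-C|\bar\delta'|N^{-1/2}$.

Before stopping, the mean of $|\bar N/N-1|$ is at most $C\bar N^{-1/2}$. The expected rate of change of $A$ is consequently at least

$$-C\left[(\Gamma+|\bar\delta'|)\bar N^{-1/2}+|\bar\delta''|+|\bar\delta'|^2+e^{-c\bar N}\right].$$

The first term integrates to at most $C(2+L)\bar N(\tau)^{-1/2}$.

Initially, $1-A\le CY\le C(K+C_0)/N_0$. In the co-moving frame this gives

$$1-\langle A\rangle_{t=0}\le C\left(e_0+N_0^{-1}+|\bar\delta'(0)|^2\right).$$

Since $0\le A\le1$, discarding the stopped histories costs at most $C/\bar N(\tau)$. For the other histories, $A\le\Pi$ and (S4) bound the final probability of $|\hat\Theta-\Theta_0(\delta)|\ge r$ by $2\langle1-A\rangle+18e^{-2cN}$. Collecting the terms proves Eq. (6) with tolerance $2r$. As $r$ was arbitrarily small, Theorem 2 follows. ∎

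Equation (7) follows from $|\bar\delta'|=O(\Gamma)$ and $|\bar\delta''|=O(\Gamma^2)$ over a time $O(1/\Gamma)$. Equation (9) follows from

$$\int_0^\tau e^{-c\bar N(t)}dt\le \frac{e^{-c\bar N(\tau)}}{c\,\Gamma\bar N(\tau)} .$$

## The matched stripe: proof of Theorem 1

Use the orthogonal coordinates $x=\mathbf k_1\cdot\mathbf r/2$ and $y=(\mathbf k_p+\mathbf k_2)\cdot\mathbf r/2$. Then

$$\theta_1=\cos2x,\qquad\theta_p=\cos(y-x),\qquad\theta_2=\cos(y+x).$$

At $V_p=4$ and $\beta_0=(0,-2)$,

$$F\equiv F_0=4\sin x\sin y,\qquad h_0\equiv\mathbf p^2+F^2=-\tfrac14\partial_x^2-\tfrac34\partial_y^2+F^2 .$$

Inner products are averages over a period. Three invariant sectors of $h_0$ are needed:

- $\mathcal S_0$, spanned by $\cos nx\cos ly$ with $n,l$ even, which contains $\psi_0$;
- $\mathcal S_1$, spanned by $\sin nx\sin ly$ with $n,l$ odd;
- $\mathcal S_2$, spanned by $\sin nx\sin ly$ with $n,l$ even.

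Put $v=\langle F^2\rangle_0$. Since $\theta_2F=\sin2x\sin2y-F^2/4$, the pattern is stationary for $\delta_2=\delta_2^*=v/8$. The response vectors are

$$o_1=\theta_1F\psi_0\in\mathcal S_1,\qquad o_2=\sin2x\sin2y\,\psi_0-\tfrac14(F^2-v)\psi_0 .\tag{S15}$$

The two parts of $o_2$ lie in $\mathcal S_2$ and $\mathcal S_0$. Also,

$$\langle\theta_2^2\rangle_0-\delta_2^*=\tfrac12\langle\cos2x+\cos2y\rangle_0 .\tag{S16}$$

### Lower bounds on the excitations

We use $F^2\ge F\mathcal PF$ for orthogonal projectors $\mathcal P$, following Ref. [16]. We also use the following fact, obtained by completing squares. A tridiagonal matrix with diagonal $d_i$ and off-diagonal entries $-b$ is nonnegative if there are $q_i>0$ with $d_i\ge q_i+b^2/q_{i+1}$.

*Sector $\mathcal S_1$.* Project onto functions independent of $y$. The lower bound on the potential is $8\sin^2x$ for $l=1$, and zero otherwise. For $l\ge3$ the kinetic energy is at least 7. For $l=1$ the matrix has diagonal $7,7,11,17,\dots$ and $b=2$. After subtracting 4.6, the choice $q=(0.04,\,1.7,\,6,\,10,\,2,\,2,\dots)$ works. Thus $h_0\ge4.6$ on $\mathcal S_1$.

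*Sector $\mathcal S_2$.* Project onto functions proportional to $\cos y$. The lower bound on the potential is $4\sin^2x$ for $l=2$, and zero otherwise. For $l\ge4$ the kinetic energy is at least 13. For $l=2$ the diagonal is $6,9,14,\dots$ and $b=1$. After subtracting 5.6, take $q=(0.05,\,3,\,7,\,1,\,1,\dots)$. Thus $h_0\ge5.6$ on $\mathcal S_2$.

*Sector $\mathcal S_0$.* Project onto $u=\sin x\,(\sin y+\sin3y)$. Then $\|u\|^2=1/2$ and $Fu=(1-\cos2x)(1-\cos4y)$. The only kinetic eigenvalues below 3 are 0 and 1. The rank-one perturbation couples to the eigenvalues $0,1,12,13$. Its secular function increases between the poles at 1 and 12, and its value at energy 3 is

$$\|u\|^2+\langle Fu|(\mathbf p^2-3)^{-1}|Fu\rangle=\tfrac12-\tfrac13-\tfrac14+\tfrac1{18}+\tfrac1{40}=-\tfrac1{360}<0 .$$

The second root therefore lies above 3. Every excited eigenvalue of $h_0$ in $\mathcal S_0$ is at least 3.

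### Enclosure of the ground state

Take $\psi_T=\sum_{n,l\in\mathbb Z}c_{|n||l|}\,e^{2i(nx+ly)}$, with the following nonzero coefficients.

| $c_{nl}$ | $n=0$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $l=0$ | 1000 | 564 | 149 | 27 | 3 |
| $l=1$ | 187 | 44 | −24 | −10 | −2 |
| $l=2$ | 18 | −3 | −5 | | |
| $l=3$ | 1 | | | | |

The kinetic energy multiplies $c_{nl}$ by $n^2+3l^2$. Since $F^2=4(1-\cos2x)(1-\cos2y)$, the coefficients of $F^2\psi_T$ are:

| | $n=0$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $l=0$ | 1172 | 108 | −422 | −208 | −54 | −10 |
| $l=1$ | −342 | −110 | 136 | 105 | 33 | 7 |
| $l=2$ | −204 | 38 | 68 | 4 | −6 | −2 |
| $l=3$ | −38 | 17 | 7 | −5 | | |
| $l=4$ | −2 | 1 | | | | |

All required expectation values are finite sums over these entries.

| Operator | Expectation in $\psi_T$ | Normalized (rounded) |
|---|---|---|
| $1$ | 1 763 258 | 1 |
| $h_0$ | 2 081 618 | 1.1806 |
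| $(h_0-1.18)^2$ | 4003.9592 | 0.00227 |
| $F^2$ | 982 488 | 0.5572 |
| $F^4$ | 2 362 684 | 1.3400 |
| $\theta_1^2$ | 1 197 357 | 0.6791 |
| $\theta_1^2F^2$ | 371 566 | 0.2107 |
| $\sin^22x\,\sin^22y$ | 262 222.75 | 0.1487 |
| $(\cos2x+\cos2y)/2$ | 899 214 | 0.5100 |

In particular, $\varepsilon(\beta_0)<1.181$. The excitation gaps in $\mathcal S_0,\mathcal S_1,\mathcal S_2$ are then at least $1.819$, $3.419$ and $4.419$.

Write $\psi_T/\|\psi_T\|=\kappa\psi_0+\xi$, with $\kappa\ge0$ and $\xi\perp\psi_0$. The residual norm is below 0.048, and ξ has spectral support in $[3,\infty)$. Therefore

$$\|\xi\|\le\frac{0.048}{1.82}<0.027,\qquad \|F\xi\|\le\|h_0^{1/2}\xi\|\le\frac{0.048\sqrt3}{1.82}<0.046,\qquad\kappa>0.999 .$$

The triangle inequality, together with $|F|\le4$, now gives

$$0.700<\|F\psi_0\|<0.794,\qquad\|\theta_1\psi_0\|>0.797,\qquad\|\theta_1F\psi_0\|<0.507,$$

$$\|\sin2x\sin2y\,\psi_0\|<0.414,\qquad\|(F^2-v)\psi_0\|\le\|(F^2-0.5572)\psi_0\|<1.22 .$$

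Expectations of an operator of norm at most one differ between the two normalized states by at most $2\|\xi\|$. Hence $\frac12\langle\cos2x+\cos2y\rangle_0>0.455$.

### The Hessian

The first enclosure gives $0.06<\delta_2^*<0.08$. Inserting (S15), (S16) and the gaps into Eq. (4) yields

$$\tfrac12\partial_{\beta_1}^2W\;>\;0.797^2-\frac{4(0.507)^2}{3.419}-\delta_1\;>\;0.334-\delta_1,$$

$$\tfrac12\partial_{\beta_2}^2W\;>\;0.455-\frac{4(0.414)^2}{4.419}-\frac{1.22^2}{4(1.819)}\;>\;0.09 .$$

The mixed derivative vanishes by symmetry. The pattern is thus stable for $\delta_1\le1/3$.

Reflection about the pump axis exchanges $\theta_1$ and $\theta_2$. For the reflected wave function, $M$ is diagonal, with entries $\langle\theta_2^2\rangle_0-\delta_1>0$ and $\langle\theta_1^2\rangle_0-\delta_2^*>0$. Its energy is therefore a minimum over β, and is at most

$$W(-2,0)=W(0,-2)-4(\delta_1-\delta_2^*).$$

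This completes the proof of Theorem 1. ∎
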